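\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Ogiue's conjecture and optimal pinching]{Ogiue's conjecture and the optimal pinching of projective manifolds}
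\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogiue conjectured in 1974 that an $n$-dimensional complex submanifold of $\PP^{n+r}$ with positive sectional curvature is totally geodesic if $r<m:=n(n+1)/2$. We disprove this for every $n\geq7$ and prove it for compact surfaces. We then determine, in every dimension $n\geq2$ and every codimension $r<m$, how far the optimal pinching constant lies below the constant $1/8$ of Ros and Verstraelen: up to absolute factors the difference is $\min\{1,\,1/n+\sqrt{n/r-n/m}\}$. As an application, the least codimension of a positively curved submanifold which is not totally geodesic grows linearly in $n$. It is at least $(\frac{1+\sqrt5}{2}-o(1))n$, which improves a bound of Shen.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}
This paper is about the sectional curvature of complex submanifolds in complex projective space. We first review where the question comes from and what is known about it.

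Give $\PP^{n+r}$ the Fubini-Study metric of holomorphic sectional curvature $1$. Let $M$ be a connected, holomorphically immersed submanifold of dimension $n\geq2$ with the induced metric, $K$ its sectional curvature and $\sigma$ its second fundamental form. Throughout the paper
$$m:=\frac{n(n+1)}{2}.$$
A linear subspace has $\frac14\leq K\leq1$. The quadratic Veronese embedding of $\PP^n$ has codimension $m$ and $\frac18\leq K\leq\frac12$.

Following the work of Simons (\cite{Si}) on minimal submanifolds, Ogiue asked in \cite{Og} which curvature conditions force $M$ to be totally geodesic. For compact $M$, three of the conditions he proposed have been shown to do so. Cheng (\cite{Che}) treated scalar curvature greater than $n^2$, Ros (\cite{Ro}) holomorphic sectional curvature greater than $\frac12$, and Ros and Verstraelen (\cite{RV}) the condition $K>\frac18$. Yau (\cite{Ya}) had earlier found a pinching constant for $K$ depending on $n$ and $r$. A survey is given in \cite{Cn}.

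The Veronese embedding shows that the constant $\frac18$ is sharp when $r\geq m$. Ogiue expected that in any smaller codimension positivity alone is enough (\cite{Og}, see also \cite{Sh}).

\begin{conjecture}[Ogiue]\label{conj}
Let $M$ be a complete $n$-dimensional complex submanifold of $\PP^{n+r}$, $n\geq2$. If $K>0$ and $r<m$, then $M$ is totally geodesic.
\end{conjecture}

\begin{remark}
Shen (\cite{Sh}) classified the compact submanifolds with $K\geq0$ and $r<n$, and so verified the conjecture for compact $M$ in that range. We know of no earlier result in the range $n\leq r<m$.
\end{remark}

Our approach is taken from P. Li (\cite{Li}), and has a forerunner in \cite{Che}. Instead of computing the Laplacian of $|\sigma|^2$, Li expresses the mean value of $|\sigma|^2$ by intersection numbers and then appeals to a classification theorem from algebraic geometry. We apply this idea to the second Chern form, to the Segre classes of a twisted conormal bundle, and to the curvature along a single line. The classification needed here is that of Mori and Siu-Yau. This gives all our rigidity statements. The examples which match them are linear projections of the Veronese embedding. In small codimension we choose the projection at random, as in the Dvoretzky theorem and the Johnson-Lindenstrauss lemma (\cite{FLM}, \cite{JL}). Gromov (\cite{Gr}) has used the Dvoretzky theorem in a similar way to lower the codimension of real immersions with small normal curvature.

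Section \ref{section2} contains the statements. Section \ref{section3} fixes the notation and derives the mean value formulas. The four theorems are proved in Sections \ref{section4}--\ref{section7} and their corollaries in Section \ref{section8}.

\section{Main results}\label{section2}
We begin with the counterexamples.

\begin{example}[Projected Veronese manifold]\label{example}
Write $z\cdot z=\sum z_i^2$ for $z\in\CC^{n+1}$, and let $\mathbf 1\in S^2\CC^{n+1}$ be the identity matrix. The map
$$f(z)=z\otimes z-\frac{z\cdot z}{n+1}\,\mathbf 1$$
takes values in the traceless symmetric matrices, a Hermitian space of dimension $n+m$. For $n\geq2$ it defines an embedding $\PP^n\hookrightarrow\PP^{n+m-1}$, whose image we call $V_n$.
\end{example}

\begin{theorem}\label{firstresult}
For every $n\geq7$ the submanifold $V_n$ has positive sectional curvature and is not totally geodesic. Hence Conjecture \ref{conj} is false in every dimension $n\geq7$.
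\end{theorem}

For surfaces Ogiue's expectation is correct, even under a weaker hypothesis.

\begin{theorem}\label{secondresult}
A compact complex surface immersed in $\PP^4$ with positive holomorphic bisectional curvature is totally geodesic. Hence Conjecture \ref{conj} is true for compact $M$ when $n=2$.
\end{theorem}

\begin{remark}
We do not decide the dimensions $3\leq n\leq6$. In these dimensions $V_n$ is not positively curved (Remark \ref{fails}).
\end{remark}

Next we find the statement which should replace the conjecture. From now on $c$ and $C$ denote positive absolute constants, which may change from line to line. In particular they are \emph{independent of $n$ and $r$}. The main step is a stability theorem, in which a lower bound for $K$ yields a two-sided bound for $\sigma$.

\begin{theorem}\label{thirdresult}
There is an absolute constant $\ep_0>0$ with the following property. Let $M$ be compact and not totally geodesic, with $n\geq3$ and
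$$K\geq\frac{1-\ep}{8},\qquad 0<\ep\leq\ep_0.$$
Then $M$ is $\PP^n$, immersed by quadrics, and all its holomorphic sectional curvatures lie within $C\ep$ of $\frac12$.
\end{theorem}

\begin{definition}
The \emph{optimal pinching constant} $\delta(n,r)$ is the least $\delta\geq0$ such that every compact $n$-dimensional complex submanifold of $\PP^{n+r}$ with $K>\delta$ is totally geodesic.
\end{definition}

By \cite{RV} we have $\delta(n,r)\leq\frac18$, with equality for $r\geq m$. Conjecture \ref{conj} predicts that $\delta(n,r)$ drops to $0$ as soon as $r<m$. Its actual behaviour is as follows.

\begin{theorem}\label{fourthresult}
For $n\geq2$ and $1\leq r<m$ put
$$\eta(n,r):=\frac1n+\sqrt{\frac nr-\frac nm}.$$
Then
\begin{equation}\label{main}
c\,\min\{1,\eta(n,r)\}\ \leq\ \frac18-\delta(n,r)\ \leq\ C\,\min\{1,\eta(n,r)\}.
\end{equation}
\end{theorem}

\begin{remark}
The left inequality improves the theorem of Ros and Verstraelen in every codimension $r<m$. The right one shows that the improvement has the best possible order. For example, $\frac18-\delta(n,r)$ has order $\sqrt{n/r}$ for $n\leq r\leq m/2$, and order $1/n$ for $m-n\leq r<m$.
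\end{remark}

We give two applications, both proved in Section \ref{section8}. The first reads Theorem \ref{fourthresult} as a statement about the codimension.

\begin{corollary}\label{fifthresult}
There is an absolute constant $\ep_1\in(0,\frac18)$ such that the following holds for $n\geq2$ and $0<\ep\leq\ep_1$. Among compact $n$-dimensional submanifolds with $K\geq\frac18-\ep$ which are not totally geodesic, the least codimension lies between
$$c\,\min\{n/\ep^2,\,n^2\}\qquad\text{and}\qquad C\,\min\{n/\ep^2,\,n^2\}.$$
It equals $m$ if $\ep<c/n$.
\end{corollary}

The second concerns the threshold in Conjecture \ref{conj} itself. Let $r(n)$ be the least codimension of a compact $n$-dimensional submanifold with $K>0$ which is not totally geodesic. Ogiue's prediction is $r(n)=m$, and Shen's theorem gives $r(n)\geq n$.

\begin{corollary}\label{sixthresult}
We have
$$r(n)\leq Cn\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{r(n)}{n}\geq\frac{1+\sqrt5}{2}.$$
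\end{corollary}

\section{Preliminaries}\label{section3}
\subsection{The Gauss equation}
Let $f$ be a local holomorphic lift of the immersion to $\CC^{n+r+1}$ and put $\varphi=\log|f|^2$. In all proofs lengths are measured in the metric $g=(\varphi_{i\bar j})$. This is one quarter of the metric in Section \ref{section1}, so its sectional curvature is $4K$. The form $\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi$ represents the first Chern class of the hyperplane bundle $L$. We identify real tangent vectors with vectors of type $(1,0)$.

Let $E\subset M\times\CC^{n+r+1}$ be the subbundle spanned by $f$ and its first derivatives, and let $\cN\cong E^\perp$ be the quotient bundle. Then
$$\sigma(u,v)=(\partial_u\partial_vf)^{\perp}/|f|,$$
up to a unit factor which depends on the lift. The curvature tensor is
\begin{equation}\label{curv}
R(u,\bar v,w,\bar y)=-\varphi_{u\bar vw\bar y}+\sum g^{\bar qp}\varphi_{uw\bar q}\,\varphi_{p\bar v\bar y},
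\end{equation}
and the Gauss equation reads
\begin{equation}\label{gauss}
R(u,\bar v,w,\bar y)=\la u,v\ra\la w,y\ra+\la u,y\ra\la w,v\ra-\la\sigma(u,w),\sigma(v,y)\ra.
\end{equation}
If $u,v$ span a real parallelogram of area $|u\wedge v|$, then
\begin{equation}\label{sect}
4K(u,v)\,|u\wedge v|^2=R(u,\bar u,v,\bar v)-\re R(u,\bar v,u,\bar v).
\end{equation}
In particular the holomorphic sectional curvature along a unit vector is $K(u,\sqrt{-1}u)=1-\frac12|\sigma(u,u)|^2$. Add (\ref{sect}) for the pairs $(u,v)$ and $(u,\sqrt{-1}v)$. We see that $K>0$ implies that the bisectional curvature $R(u,\bar u,v,\bar v)$ is positive, and that $K\geq(1-\ep)/8$ implies
\begin{equation}\label{orth}
R(u,\bar u,v,\bar v)\geq\frac{1-\ep}{2}\qquad\text{whenever }|u|=|v|=1,\ \la u,v\ra=0.
\end{equation}

For a Hermitian space $T$ we give $S^2T\subset T\otimes T$ the induced norm, and write $uv=\frac12(u\otimes v+v\otimes u)$. Thus $2|uv|^2=|u|^2|v|^2+|\la u,v\ra|^2$. At each point of $M$ we consider the nonnegative operator
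$$\cA:=\sigma^*\sigma\quad\text{on }S^2T_xM.$$
It has rank at most $r$, while $\dim S^2T_xM=m$. Its trace is $|\sigma|^2$, and for the Veronese embedding $\cA=\Id$.

\subsection{Two lemmas from linear algebra}
For a Hermitian operator $D$ on $S^2T$ put $[D]:=\sup_{|z|=1}|\la Dz^2,z^2\ra|$.

\begin{lemma}\label{polar}
$|\la D(uv),wy\ra|\leq64\,[D]\,|u||v||w||y|$ for all $u,v,w,y\in T$.
\end{lemma}
\begin{proof}
Take unit vectors and let $z=\zeta_1u+\zeta_2v+\zeta_3w+\zeta_4y$ with $|\zeta_i|=1$. The function $\la Dz^2,z^2\ra$ is bounded by $4^4[D]$ on the torus, and its Fourier coefficient at $\zeta_1\zeta_2\bar\zeta_3\bar\zeta_4$ is $4\la D(uv),wy\ra$.
\end{proof}

\begin{lemma}\label{embed}
Let $\Pi$ be a linear map on $S^2\CC^{n+1}$ whose kernel contains no nonzero product $uv$. Then $[z]\mapsto[\Pi z^2]$ is an embedding of $\PP^n$.
\end{lemma}
\begin{proof}
The map is defined everywhere. It is injective because $z^2-y^2=(z+y)(z-y)$. It is an immersion because $zv-\lambda z^2=z(v-\lambda z)$ for $\lambda\in\CC$.
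\end{proof}

The lemma applies to Example \ref{example}, since $\mathbf 1$ has rank $n+1\geq3$.

\subsection{Mean value formulas}
We use the following classification (\cite{Mo}, \cite{SY}).

\begin{theorem}[Mori, Siu-Yau]\label{MSY}
A compact connected K\"ahler manifold with positive holomorphic bisectional curvature is biholomorphic to $\PP^n$.
\end{theorem}

Suppose that $M=\PP^n$ and $L=\cO(k)$. Then $f$ is given by homogeneous polynomials of degree $k$, and by Euler's identity its partial derivatives identify $E$ with $\cO(1-k)^{\oplus(n+1)}$. So we have an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow\cO(1-k)^{\oplus(n+1)}\longrightarrow\cO^{\oplus(n+r+1)}\longrightarrow\cN\longrightarrow0.
\end{equation}
Choose unitary frames $e_i$ of $TM$ and $\nu_\alpha$ of $\cN$, and let $A_\alpha$ be the symmetric matrix $(\la\sigma(e_i,e_j),\nu_\alpha\ra)$. The curvature of the quotient bundle $\cN$ is given by
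\begin{equation}\label{normalcurv}
\la\Theta(u,\bar u)\nu,\nu\ra=\sum_j|\la\sigma(u,e_j),\nu\ra|^2.
\end{equation}

We write $\underline{h}$ for the mean value of a function $h$ on $M$, and $\Sigma_2(\cA)$ for the second elementary symmetric function of the eigenvalues of $\cA$. The first formula below is Li's formula (\cite[Theorem 2.1]{Li}) for the pair $(\PP^n,\cO(k))$.

\begin{proposition}\label{mean}
If $M=\PP^n$ and $L=\cO(k)$, then
$$\underline{\tr\cA}=2m\Big(1-\frac1k\Big),\qquad
\underline{\Sigma_2(\cA)}=n(n-1)\binom{n+2}{2}\Big(1-\frac1k\Big)^2.$$
In particular $M$ is totally geodesic if and only if $k=1$.
\end{proposition}
\begin{proof}
Identify $(1,1)$-forms with matrices so that $\omega$ is the identity. Then
$$X\wedge\omega^{n-1}=\frac{\tr X}{n}\,\omega^n,\qquad X\wedge Y\wedge\omega^{n-2}=\frac{\tr X\tr Y-\tr XY}{n(n-1)}\,\omega^n.$$
By (\ref{normalcurv}) the entries of $\frac{\sqrt{-1}}{2\pi}\Theta$ are the forms $A_\alpha\bar A_\beta$. Since the $A_\alpha$ are symmetric, transposition gives
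$$\tr(A_\alpha\bar A_\beta A_\beta\bar A_\alpha)=\tr(A_\alpha\bar A_\alpha A_\beta\bar A_\beta).$$
So the terms $\tr XY$ cancel in the second Chern form. Moreover the Gram matrix $(\tr A_\alpha\bar A_\beta)$ has the same nonzero eigenvalues as $\cA$. Therefore
$$c_1(\cN)\wedge\omega^{n-1}=\frac{\tr\cA}{n}\,\omega^n,\qquad c_2(\cN)\wedge\omega^{n-2}=\frac{\Sigma_2(\cA)}{n(n-1)}\,\omega^n.$$
Let $h=c_1(\cO(1))$. Then $[\omega]=kh$, and (\ref{sequence}) gives $c(\cN)=(1-(k-1)h)^{-(n+1)}$. Integration yields both formulas.
\end{proof}

\section{Proof of Theorem \ref{firstresult}}\label{section4}
By Proposition \ref{mean}, $V_n$ is not totally geodesic. We compute its second fundamental form in one lemma and estimate its curvature in another. Put $\kappa=1/(n+1)$, and write tangent vectors as $v=(v_0,v')\in\CC\oplus\CC^{n-1}$.

\begin{lemma}\label{sigmaV}
At every point of $V_n$ there are unitary coordinates and a number $\theta\in[0,1]$ such that
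\begin{equation}\label{sigmaformula}
|\sigma(v,v)|^2=X\big(\rho|v_0|^2+|v'|^2\big)^2-\kappa\rho\,\big|v'\cdot v'-\theta\rho v_0^2\big|^2,
\end{equation}
where $X=1-\kappa\theta^2$, $Y=1-2\kappa+\kappa\theta^2$ and $\rho=X/Y$.
\end{lemma}
\begin{proof}
Let $e=(1,\sqrt{-1},0,\dots,0)/\sqrt2$. The group $SO(n+1)$ acts isometrically, and every orbit contains a point $[e+s\bar e]$ with $0\leq s\leq1$. Use the chart $z=e+t\bar e+u$, where $u\in\CC^{n-1}$ consists of the last $n-1$ coordinates. With $\mu=1-2\kappa$ and $\nu=1/(n-1)$ we have $\mu\nu=\kappa$ and
\begin{align*}
|f|^2&=(1+|t|^2+|u|^2)^2-\kappa|2t+u\cdot u|^2\\
&=1+2\mu|t-\nu\,u\cdot u|^2+|t|^4+2|u|^2+2|tu|^2+\big(|u|^4-\nu|u\cdot u|^2\big).
\end{align*}
The last bracket is $|f_0(u)|^2$, where $f_0(u)$ is the traceless part of $u\otimes u$. By (\ref{gauss}), $|\sigma(v,v)|^2$ depends only on $|f|^2$. So we may compute with
$$\tilde f=\big(1,\ \sqrt{2\mu}\,(t-\nu\,u\cdot u),\ t^2;\ \ \sqrt2\,u,\ \sqrt2\,tu;\ \ f_0(u)\big).$$

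Put $\theta=2s/(1+s^2)$. At the point $(t,u)=(s,0)$ we have
\begin{align*}
p&:=|\tilde f|^2=1+2\mu s^2+s^4=(1+s^2)^2X,\\
q&:=|\tilde f\wedge\tilde f_t|^2=2\mu+4s^2+2\mu s^4=2(1+s^2)^2Y.
\end{align*}
A tangent vector $(\dot t,\dot u)$ has squared length $q|\dot t|^2/p^2+2(1+s^2)|\dot u|^2/p$. The second derivative of $\tilde f$ along it is
$$\big(0,\ -2\sqrt{2\mu}\,\nu\,\dot u\cdot\dot u,\ 2\dot t^2;\ \ 0,\ 2\sqrt2\,\dot t\dot u;\ \ 2f_0(\dot u)\big).$$
In the first block $E^\perp$ is spanned by $(\sqrt{2\mu}s^2,-2s,\sqrt{2\mu})$, of squared length $q$. In the second block $E$ consists of the vectors $(y,sy)$. The third block lies in $E^\perp$. Hence
$$p\,|\sigma|^2=\frac{8\mu}{q}\,\big|\dot t^2+2s\nu\,\dot u\cdot\dot u\big|^2+\frac{8|\dot t|^2|\dot u|^2}{1+s^2}+4|f_0(\dot u)|^2,$$
where $\sigma$ is evaluated twice on $(\dot t,\dot u)$. Pass to unitary coordinates by $\dot t=pv_0/\sqrt q$ and $\dot u=v'\sqrt{p/(2+2s^2)}$. This gives
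\begin{align*}
|\sigma(v,v)|^2={}&\mu\rho^3\big|v_0^2+\nu\theta\rho^{-1}v'\cdot v'\big|^2+2X\rho|v_0|^2|v'|^2\\
&+X\big(|v'|^4-\nu|v'\cdot v'|^2\big).
\end{align*}
Expanding, and using $\mu\nu=\kappa$ and $Y-\kappa\theta^2=\mu$, we obtain (\ref{sigmaformula}).
\end{proof}

\begin{lemma}
If $\kappa\leq\frac18$, then $K>0$.
\end{lemma}
\begin{proof}
By (\ref{gauss}) and (\ref{sigmaformula}),
$$R(v,\bar v,v,\bar v)=2|v|^4-X\,G(v,v)^2+\kappa\rho\,|S(v,v)|^2,$$
where $G(u,v)=\rho u_0\bar v_0+\la u',v'\ra$ and $S(u,v)=u'\cdot v'-\theta\rho u_0v_0$. This quartic determines $R$. For any Hermitian form $G$, the term $G(v,v)^2$ contributes
$$\tfrac12\big(G(u,u)G(v,v)-|G(u,v)|^2\big)+2\big(\im G(u,v)\big)^2$$
to the right side of (\ref{sect}). The term $|S(v,v)|^2$ contributes
$$|S(u,v)|^2-\re\big(S(u,u)\overline{S(v,v)}\big)\geq-\big|S(u,u)S(v,v)-S(u,v)^2\big|.$$
Put
\begin{gather*}
B_1=|u_0v'-v_0u'|^2,\qquad B_2=|u'|^2|v'|^2-|\la u',v'\ra|^2,\\
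I=\im(u_0\bar v_0),\qquad J=\im\la u',v'\ra,\qquad \Delta_i=2-X\rho^i.
\end{gather*}
Then $|u\wedge v|^2=B_1+B_2+(I+J)^2$. By the Cauchy-Binet formula the determinant of $G$ above is $\rho B_1+B_2$, and that of $S$ has modulus at most $\theta\rho B_1+B_2$. Hence
\begin{equation}\label{Klower}
\begin{split}
4K|u\wedge v|^2\geq{}&\big(\tfrac12\Delta_1-\kappa\theta\rho^2\big)B_1+\big(\tfrac12\Delta_0-\kappa\rho\big)B_2\\
&+2\Delta_2I^2+4\Delta_1IJ+2\Delta_0J^2.
\end{split}
\end{equation}
Since $\frac34\leq Y\leq X\leq1$, we have $1\leq\rho\leq\frac43$, $\Delta_0\geq1$, $\Delta_1\geq\frac23$ and $\frac29\leq\Delta_2<2$. So all five coefficients in (\ref{Klower}) are positive. This settles the case $IJ\geq0$.

Let $IJ<0$. The identity $B_1=|\bar u_0v'-\bar v_0u'|^2-4IJ$ gives $B_1\geq4|IJ|$, and so
\begin{equation}\label{Klower2}
2K|u\wedge v|^2\geq\Delta_2I^2-(\Delta_1+2\kappa\theta\rho^2)|IJ|+J^2.
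\end{equation}
It remains to show that $(\Delta_1+2\kappa\theta\rho^2)^2<4\Delta_2$. Put $x=\kappa\theta^2\leq\frac18$. Then
$$X\rho^2=\frac{X^3}{Y^2}\leq\frac{16}{9}(1-x)^3\leq\frac{16}{9}\Big(1-\frac52x\Big),$$
so $\Delta_2\geq\frac29+\frac{40}{9}x$. Consequently
$$3(2\kappa\theta\rho^2)^2=12\kappa x\rho^4\leq5x\leq\tfrac98\Delta_2-\tfrac14.$$
Also $\Delta_1\leq2-\frac34X\rho^2=\frac12+\frac34\Delta_2$. From $(a+b)^2\leq\frac32a^2+3b^2$ we get
\begin{align*}
(\Delta_1+2\kappa\theta\rho^2)^2-4\Delta_2&\leq\tfrac32\big(\tfrac12+\tfrac34\Delta_2\big)^2+\tfrac98\Delta_2-\tfrac14-4\Delta_2\\
&=\tfrac1{32}(27\Delta_2-2)(\Delta_2-2)<0.
\end{align*}
This proves the lemma, and with it Theorem \ref{firstresult}.
\end{proof}

\begin{remark}\label{fails}
The case distinction above is modelled on the criterion of Wu and Zheng (\cite{WZ}) for $U(n)$-invariant metrics. Let $n\geq3$ and $\theta=0$, so that $X=1$ and $\rho=\frac{n+1}{n-1}$. Equality holds in (\ref{Klower2}) for $u=(1,y)$ and $v=\sqrt{-1}(-1,y)$ with $y\cdot y=0$, and the right side is then $\Delta_2-\Delta_1|y|^2+|y|^4$. This is negative for $n\leq5$ and $y=0$, and for $n=6$ and $|y|^2=\frac3{10}$.
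\end{remark}

\section{Proof of Theorem \ref{secondresult}}\label{section5}
\begin{proof}
By Theorem \ref{MSY} we have $M=\PP^2$ and $L=\cO(k)$ for some $k\geq1$. Since $r=2$ and $m=3$, the eigenvalues of $\cA$ at a point are $a,b\geq0$ and $0$. By (\ref{gauss}),
$$R(u,\bar u,v,\bar v)=\la(2\Id-\cA)uv,uv\ra.$$
Every element of $S^2\CC^2$ is a product $uv$, because binary quadratic forms factor. So positivity of the bisectional curvature gives $a,b<2$. Hence
$$\tr\cA-\Sigma_2(\cA)=a+b-ab=\tfrac12\big(a(2-b)+b(2-a)\big)\geq0,$$
with equality only where $\sigma=0$. By Proposition \ref{mean} the mean value of this function is
$$6\Big(1-\frac1k\Big)-12\Big(1-\frac1k\Big)^2=\frac{6(k-1)(2-k)}{k^2}\leq0.$$
Therefore $\sigma\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thirdresult}}\label{section6}
By Theorem \ref{MSY} and Proposition \ref{mean}, $M=\PP^n$ and $L=\cO(k)$ with $k\geq2$. We must show that $k=2$ and that at every point
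\begin{equation}\label{goal}
\beta:=[\cA-\Id]\leq C\ep.
\end{equation}
We assume $\ep_0<\frac13$ and proceed in four lemmas. The first is a mean value formula on one line.

\begin{lemma}\label{line}
Let $\ell$ be a line in a hyperplane $H$ of $M=\PP^n$. Let $\Lambda\subset T^*M|_\ell$ be the conormal bundle of $H$ restricted to $\ell$, with the metric induced by $g$. Then $k=2$, and
$$\mu:=c_1(\Lambda^*)-\frac{1-\ep}{2}\,\omega|_\ell$$
is a smooth nonnegative form on $\ell$ of total mass $\ep$.
\end{lemma}
\begin{proof}
Let $\xi$ be a local holomorphic frame of $\Lambda$, let $v$ be a unit vector tangent to $\ell$, and let $w$ be a unit normal vector of $H$. Then $\la v,w\ra=0$. Curvature decreases in holomorphic subbundles, so by (\ref{orth})
$$\partial_v\partial_{\bar v}\log|\xi|^2\geq R(v,\bar v,w,\bar w)\geq\frac{1-\ep}{2}.$$
Thus $\mu\geq0$. Since $\Lambda\cong\cO(-1)$, the mass of $\mu$ is $1-k(1-\ep)/2$. As $\ep<\frac13$, this forces $k=2$, and the mass is $\ep$.
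\end{proof}

We now fix a point $[x]\in M$ and put the immersion in normal form. Write $f(Z)=Q(Z,Z)$ with $Q$ symmetric and bilinear, and scale $x$ so that $|Q(x,x)|=1$. The space $T=\{z:Q(x,z)\perp Q(x,x)\}$ is a complement to $\CC x$. The map $z\mapsto2Q(x,z)$ is injective on $T$, and we use it to identify $T$ isometrically with the tangent space at $[x]$. In the orthogonal decomposition $\CC^{n+r+1}=\CC\oplus T\oplus\cN_x$ we then have
\begin{equation}\label{normalform}
f(x+z)=\big(1+a(z,z),\ z+\Gamma(z,z),\ \tfrac12\sigma(z,z)\big),
\end{equation}
with symmetric bilinear maps $a$ and $\Gamma$. Let $\alpha$ and $\gamma$ be the suprema of $|a(u,v)|$ and $|\Gamma(u,v)|$ over unit vectors. Since $K>0$, we have $|\sigma(u,u)|^2<2$ for unit $u$. So $\beta\leq1$, and $|\sigma(u,v)|\leq C|u||v|$.

Put $P(z,z')=\la f(x+z),f(x+z')\ra$ and $\varphi(z,z')=\log P(z,z')$. Define an operator $g(z,z')$ on $T$ by letting $\la g(z,z')u,y\ra$ be the mixed derivative of $\varphi$, taken along $u$ in $z$ and along $\bar y$ in $\bar z'$. For $z=z'$ this is the metric. For orthonormal $v,w\in T$ consider the function
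\begin{equation}\label{U}
U(t)=\log\la g(tv,tv)^{-1}w,w\ra-\frac{1-\ep}{2}\,\varphi(tv,tv),\qquad t\in\CC.
\end{equation}
Below, derivatives of $U$ are taken at $t=0$.

\begin{lemma}\label{potential}
Suppose that $U$ differs from its Taylor polynomial of degree two by at most $A|t|^3$ for $|t|\leq2\rho$. Then
$$|U_t|\leq\frac{\ep}{\rho}+A\rho^2,\qquad|U_{tt}|+|U_{t\bar t}|\leq\frac{2\ep}{\rho^2}+5A\rho.$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{line} to the line $z=tv$ and the hyperplane $\la z,w\ra=0$. The first term of (\ref{U}) is $\log|\xi|^2$ for the section $\xi=\la dz,w\ra$ of $\Lambda$, which has a simple pole at $t=\infty$. Also $P(tv,tv)$ grows like $|t|^4$. Hence $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial U=\mu$, and $U=\ep\log|t|^2+O(1)$ at infinity. By Liouville's theorem
$$U(t)=\text{const}+\int_{\CC}\log|t-s|^2\,d\mu(s).$$
On the circle $|t|=\rho$ the function $\log|t-s|^2$ has mean $2\log\max\{\rho,|s|\}$, and its $j$-th Fourier coefficient has modulus at most $1/j$ for $j\geq1$. So the $j$-th coefficient of $U$ has modulus at most $\ep/j$, and the means of $U$ on $|t|=2\rho$ and $|t|=\rho$ differ by at most $\ep\log4$. Comparing with the Taylor polynomial gives
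\begin{gather*}
\rho|U_t|\leq\ep+A\rho^3,\qquad\tfrac12\rho^2|U_{tt}|\leq\tfrac12\ep+A\rho^3,\\
3\rho^2|U_{t\bar t}|\leq\ep\log4+9A\rho^3.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{jets}
With the suprema taken over all orthonormal pairs $v,w$,
$$\gamma\leq C\sup|U_t|,\qquad\alpha+\beta\leq C\Big(\sup\big(|U_{tt}|+|U_{t\bar t}|\big)+\gamma^2+\ep\Big).$$
\end{lemma}
\begin{proof}
By (\ref{normalform}), $\varphi(z,0)=\log(1+a(z,z))$, and $g(z,0)$ is the differential of the map $z\mapsto(z+\Gamma(z,z))/(1+a(z,z))$. Thus
$$g(tv,0)u=u+2t\,\Gamma(v,u)-t^2\big(a(v,v)u+2a(v,u)v\big)+O(t^3).$$
By (\ref{curv}) and (\ref{gauss}), the coefficient of $|t|^2$ in $\la g(tv,tv)w,w\ra$ is
$$-1+|\sigma(v,w)|^2+4|\Gamma(v,w)|^2.$$
Inverting, taking the logarithm and using $\la v,w\ra=0$, we find
\begin{align*}
U_t&=-2\la\Gamma(v,w),w\ra,\\
U_{tt}&=(1+\ep)\,a(v,v)+O(\gamma^2),\\
U_{t\bar t}&=\tfrac{1+\ep}{2}-|\sigma(v,w)|^2+O(\gamma^2),
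\end{align*}
with absolute implied constants. The second formula bounds $\alpha$.

The third bounds $\beta':=\sup\big||\sigma(v,w)|^2-\frac12\big|$, the supremum over orthonormal pairs. Apply this bound to the pairs $(v\pm\zeta w)/\sqrt2$ and average over $|\zeta|=1$. We get
$$\big||\sigma(v,v)|^2+|\sigma(w,w)|^2-2\big|\leq4\beta'.$$
Since $n\geq3$, any unit vector belongs to an orthonormal triple. Combining the three inequalities for such a triple gives $\beta\leq6\beta'$.

Finally, $\gamma\leq C\sup|\la\Gamma(u,u),y\ra|$ over unit vectors $u,y$. This expression involves only two vectors. After restricting and projecting $\Gamma$ to a plane, it therefore suffices to prove the bound for $\gamma$ when $T=\CC^2$. There it follows from the equivalence of norms, once we know that $\sup|\la\Gamma(v,w),w\ra|=0$ implies $\Gamma=0$. Take $v=(\bar w_2,-\bar w_1)$, so that $\la\Gamma(v,w),w\ra=\det(v,\Gamma(v,w))$. If this polynomial in $w$ and $\bar w$ vanishes identically, then $\det(v,\Gamma(v,w))=0$ for all $v$ and $w$. By symmetry $\Gamma(v,w)\in\CC v\cap\CC w=0$ for independent $v,w$. Hence $\Gamma=0$.
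\end{proof}

\begin{lemma}
If $\ep_0$ is small enough, then $\tau:=\alpha+\beta+\gamma\leq C\ep$.
\end{lemma}
\begin{proof}
Replacing $(tv,tv)$ by $(tv,t'v)$ in (\ref{U}) extends $U$ to a function which is holomorphic in $t$ and antiholomorphic in $t'$ near the origin. We bound this extension twice.

First let $\lambda=\max\{1,\gamma,\sqrt\alpha\}$ and
$$F(z)=\frac{\big(z+\Gamma(z,z),\ \frac12\sigma(z,z)\big)}{1+a(z,z)}.$$
Then
$$P(z,z')=\big(1+a(z,z)\big)\overline{\big(1+a(z',z')\big)}\big(1+\la F(z),F(z')\ra\big).$$
For small $c_0$ and $|z|\leq c_0/\lambda$ we have $|a(z,z)|\leq c_0^2$, $|F(z)|\leq2|z|$ and $\|dF_z-(\Id,0)\|\leq Cc_0$ in the operator norm. The first two factors of $P$ do not contribute to $g$. So we can fix an absolute $c_0$ such that $|P-1|\leq\frac14$ and $\|g-\Id\|\leq\frac14$ for $|z|,|z'|\leq c_0/\lambda$. Then $|U|\leq C$ for $|t|,|t'|\leq c_0/\lambda$. By Cauchy's estimates, Lemma \ref{potential} applies with $A=C\lambda^3$ whenever $\rho\leq c_0/(4\lambda)$. Take $\rho=\ep^{1/3}/\lambda$. Lemma \ref{jets} gives
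$$\gamma\leq C\lambda\ep^{2/3},\qquad\alpha+\beta\leq C\lambda^2\ep^{1/3}.$$
For small $\ep_0$ this shows that $\gamma<\lambda$ and $\sqrt\alpha<\lambda$. So $\lambda=1$ and $\tau\leq C\ep^{1/3}$.

Next compare $P$ with the Veronese kernel $P_0=(1+\frac12\la z,z'\ra)^2$, and let $\varphi_0$, $g_0$ be the corresponding potential and operator. By (\ref{normalform}) and Lemma \ref{polar}, $|P-P_0|\leq C\tau$ for $|z|,|z'|\leq1$, and $|P_0|\geq\frac14$ there. Hence $|\varphi-\varphi_0|\leq C\tau$ on this set, and $\|g-g_0\|\leq C\tau$ for $|z|,|z'|\leq\frac12$. We have
$$g_0(z,z')^{-1}u=\big(1+\tfrac12\la z,z'\ra\big)\big(u+\tfrac12\la u,z'\ra z\big).$$
So $g_0^{-1}$ is bounded, and $\log\la g_0^{-1}w,w\ra=\frac12\varphi_0$ at $(tv,t'v)$. It follows that $|U|\leq C(\tau+\ep)$ for $|t|,|t'|\leq\frac12$. Now Lemma \ref{potential} applies with $A=C(\tau+\ep)$ for every $\rho\leq\frac18$. Lemma \ref{jets} and $\gamma^2\leq\gamma$ give
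$$\tau\leq C\rho\,\tau+C\ep/\rho^2.$$
Choosing an absolute $\rho$ with $C\rho\leq\frac12$ proves the lemma. This gives (\ref{goal}) and finishes the proof of Theorem \ref{thirdresult}.
\end{proof}

\section{Proof of Theorem \ref{fourthresult}}\label{section7}
Write $\eta=\eta(n,r)$.

\subsection{The left inequality in (\ref{main})}
For $n=2$ we have $\delta(n,r)=0$ by Theorem \ref{secondresult}, and there is nothing to prove. Let $n\geq3$, and let $M$ be compact and not totally geodesic, with $K\geq(1-\ep)/8$ and $0<\ep\leq\ep_0$. It suffices to show that $\eta\leq C\ep$.

By Theorem \ref{thirdresult} we have $k=2$, so Proposition \ref{mean} provides a point where $\tr\cA=m$. At this point put $D=\cA-\Id$. By (\ref{goal}), $\beta=[D]\leq C\ep$. Since $\cA$ has rank at most $r$,
$$\tr D^2=\tr\cA^2-m\geq\frac{m^2}{r}-m\geq\frac{n^4}{4}\Big(\frac1r-\frac1m\Big).$$
On the other hand, in a unitary frame,
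$$\tr D^2=\sum_{i,j,p}\ \sum_q|\la D(e_ie_j),e_pe_q\ra|^2\leq n^3(64\beta)^2.$$
Indeed, each inner sum is the squared norm of the functional $y\mapsto\la D(e_ie_j),e_py\ra$, which is bounded by Lemma \ref{polar}. Hence $\sqrt{n/r-n/m}\leq128\beta$.

As $r<m$, there is also a unit vector $S\in\ker\cA$. By Takagi's factorization we can choose the frame so that $S=\sum\lambda_ie_i^2$, with $\lambda_i\geq0$ and $\sum\lambda_i^2=1$. Then
$$1=|\la DS,S\ra|\leq64\beta\Big(\sum\lambda_i\Big)^2\leq64\beta n.$$
Altogether $\eta\leq192\beta\leq C\ep$.

\subsection{The right inequality in (\ref{main})}
Since $\delta(n,r)\geq0$ and $\eta\geq1/n$, we may assume that $\eta$ is smaller than any prescribed absolute constant. In particular $n$ is large. Put
$$p=n+r+1,\qquad j=m-r,\qquad d=p+j=\dim S^2\CC^{n+1}.$$
The first lemma is a standard net argument (cf. \cite{FLM}, \cite{JL}). We include it because the dependence on $j$ matters.

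\begin{lemma}\label{random}
There is an orthogonal projection $\Pi$ of rank $p$ on $S^2\CC^{n+1}$ such that $D=\frac dp\Pi-\Id$ satisfies $[D]\leq C\eta$.
\end{lemma}
\begin{proof}
Choose $\Pi$ at random, with the unitarily invariant distribution. For a fixed unit vector $z$, the number $|\Pi z^2|^2$ is distributed as $X/(X+Y)$. Here $X$ and $Y$ are independent sums of $p$ and $j$ independent exponential variables of mean $1$. So $\la Dz^2,z^2\ra$ is distributed as
\begin{equation}\label{ratio}
\frac{j(X-p)-p(Y-j)}{p(X+Y)}.
\end{equation}
Let $s=22n$. By the tail bounds for $\chi^2$ variables (\cite[Lemma 1]{LM}), with probability at least $1-4e^{-s}$ we have
$$|X-p|\leq\sqrt{2ps}+s,\qquad|Y-j|\leq\sqrt{2js}+s.$$
On this event $X+Y\geq d/2$, because $n$ is large. Using $n\leq p\leq d$ and $j\leq d$, we bound the modulus of (\ref{ratio}) by
$$\frac Cd\Big(j\sqrt{\frac np}+\sqrt{jn}+n\Big)\leq C\Big(\sqrt{\frac{jn}{pd}}+\frac1n\Big)\leq C\eta.$$

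The unit sphere of $\CC^{n+1}$ has a $\frac1{512}$-net with at most $1025^{2n+2}\leq e^{21n}$ points. Since $4e^{-n}<1$, some $\Pi$ satisfies the above bound at every point of the net. By Lemma \ref{polar} the function $\la Dz^2,z^2\ra$ has Lipschitz constant at most $256[D]$ on the sphere. Thus $[D]\leq C\eta+\frac12[D]$.
\end{proof}

\begin{lemma}
Let $\Pi$ be as in Lemma \ref{random} and let $\eta$ be small. Then $f(z)=\sqrt{d/p}\,\Pi z^2$ defines an embedding $\PP^n\hookrightarrow\PP^{n+r}$ which is not totally geodesic and has
$$\tfrac18-C\eta\leq K\leq\tfrac12+C\eta.$$
\end{lemma}
\begin{proof}
Lemma \ref{polar} gives $\frac dp|\Pi(uv)|^2\geq(\frac12-64[D])|u|^2|v|^2$. So $f$ defines an embedding by Lemma \ref{embed}, and it is not totally geodesic by Proposition \ref{mean}.

Fix a unit vector $x$ and use the chart $z\mapsto[x+z]$, $z\in x^\perp$. Then
$$\la f(x+z),f(x+z')\ra=(1+\la z,z'\ra)^2+\la D(x+z)^2,(x+z')^2\ra.$$
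By Lemma \ref{polar}, for $|z|,|z'|\leq\frac12$ the logarithm of this function differs from the Veronese potential $2\log(1+\la z,z'\ra)$ by at most $C\eta$. By Cauchy's estimates, the derivatives of the two potentials at the origin, of order at most four and along unit vectors, also differ by at most $C\eta$.

In particular $g=2\Id+O(\eta)$ in the operator norm. The third derivatives of the Veronese potential vanish at the origin. So the sum in (\ref{curv}) is the pairing, by $g^{-1}$, of two covectors of norm $O(\eta)$. Hence on unit vectors $R$ differs from the Veronese curvature tensor by at most $C\eta$. Now apply (\ref{sect}).
\end{proof}

The last lemma shows that $\delta(n,r)\geq\frac18-C\eta$, which finishes the proof of Theorem \ref{fourthresult}.

\section{Proof of Corollaries \ref{fifthresult} and \ref{sixthresult}}\label{section8}
\subsection{Proof of Corollary \ref{fifthresult}}
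Let $c$ and $C$ be the constants in (\ref{main}), and take $\ep_1<\min\{c,\frac18\}$. The Veronese embedding shows that the least codimension is at most $m$.

Suppose that a codimension $r<m$ occurs. Then (\ref{main}) gives $\eta(n,r)\leq\ep/c$. Hence $\ep\geq c/n$ and $n/r\leq\ep^2/c^2+n/m$. This proves the lower bound and the last assertion.

Conversely, let $r$ be the least integer greater than $4C^2n/\ep^2$, and suppose that $r<m$. Then $\eta(n,r)\leq2\sqrt{n/r}<\ep/C$. So $\delta(n,r)>\frac18-\ep>0$, and the codimension $r$ occurs. This proves the upper bound. \qed

\subsection{Proof of Corollary \ref{sixthresult}}
The bound $r(n)\leq Cn$ is Corollary \ref{fifthresult} with $\ep=\ep_1$.

For the lower bound fix $0<\rho<\frac{1+\sqrt5}{2}$. Suppose that $M\to\PP^{n+r}$ is compact and not totally geodesic, with $K>0$ and $r\leq\rho n$. After enlarging the ambient space we may assume $r=\lfloor\rho n\rfloor$. We shall reach a contradiction when $n$ is large. As before, $M=\PP^n$ and $L=\cO(k)$ with $k\geq2$.

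We have $|\sigma(u,u)|^2<2$ for unit $u$. By Takagi's factorization, the symmetric form $\la\sigma(\cdot,\cdot),\nu\ra$ has operator norm less than $\sqrt2$ for every unit $\nu\in\cN$. So (\ref{normalcurv}) shows that $F=\cN^*\otimes L^2$ is Griffiths positive. Therefore the tautological class $\xi$ on the projective bundle $\PP(F)$ of rank one quotients is ample (\cite[\S6.1]{Laz}). The push-forward of $\xi^{r-1+j}$ is the part of degree $j$ in $c(F^*)^{-1}$. By (\ref{sequence}),
$$c(F^*)^{-1}=\frac{(1-(3k-1)h)^{n+1}}{(1-2kh)^{n+r+1}},\qquad h=c_1(\cO(1)).$$
Put $b=(3k-1)/(2k)\geq\frac54$, and expand
$$G(y):=\frac{(1-by)^{n+1}}{(1-y)^{n+r+1}}=\sum_js_jy^j.$$
Since $\xi^{r-1+j}h^{n-j}>0$, we have $s_j>0$ for $0\leq j\leq n$.

The function $G$ satisfies
$$(1-y)(1-by)\,G'=\big(n+r+1-(n+1)b-bry\big)G.$$
Comparing coefficients gives
$$(j+1)s_{j+1}=\big(r+2j-(b-1)(n+1-j)\big)s_j-b(r+j-1)s_{j-1}.$$
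So for $1\leq j\leq n-1$ the positive numbers $t_j=s_j/s_{j-1}$ satisfy
$$t_{j+1}\leq p_j-\frac{q_j}{t_j},\qquad p_j:=\frac{r+2j}{j+1},\quad q_j:=\frac54\cdot\frac{r+j-1}{j+1}.$$
In particular $t_{j+1}\leq p_j$ and $t_{j+1}-t_j\leq p_j-2\sqrt{q_j}$.

As $n\to\infty$ we have $p_j\to\rho+2$ and $4q_j\to5(\rho+1)$, uniformly for $n-\sqrt n\leq j\leq n-1$. Our choice of $\rho$ says exactly that $(\rho+2)^2<5(\rho+1)$. Hence in this range the $t_{j+1}$ are bounded above, and they decrease at each step by at least a positive constant depending only on $\rho$. For large $n$ this contradicts $t_n>0$. \qed

\end{document}
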